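\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fr}{\mathbb F_r}
\newcommand{\Nk}{\mathcal N_k}
\newcommand{\one}{\mathbf 1}

\title[Divergence of random multiplicative series]{Divergence of Random Multiplicative Series and Ramanujan Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(f\) be a Rademacher random multiplicative function. We show that Carleson's theorem fails for \(f\): for some square-summable sequence \((a_n)\), the series \(\sum a_nf(n)\) has unbounded partial sums for every choice of the signs \(f(p)\). In the Steinhaus model all such series converge almost surely, by a theorem of Hedenmalm and Saksman. For sums cut at powers of two the exact Weyl multiplier is \((\log\log n)^2\), and for \(M\) arbitrary cutoffs the Menshov--Rademacher factor \(\log M\) is attained. For the full sequence of partial sums, \((\log n/\log\log n)^2\) is a Weyl multiplier and no weight \(o((\log n)^{2/5})\) is one. The same results hold for values in any nontrivial finite group of roots of unity. We also construct a square-integrable function on the profinite integers whose expansion in Ramanujan sums diverges almost everywhere.
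\end{abstract}
\maketitle

\section{Introduction}
Fix an integer \(k\ge2\), and let \(\Omega\) be the compact group of completely
multiplicative functions with values in the \(k\)-th roots of unity.
Under its Haar measure \(\Pp\), the values \(f(p)\) at the primes are
independent and uniform. Let \(\Nk\) be the set of \(k\)-free positive integers.
The functions \(f\mapsto f(n)\), \(n\in\Nk\), form an orthonormal basis of
\(L^2(\Omega)\). For a sequence \(a\) supported on \(\Nk\), set
\[
 S_a(x)=\sum_{n\le x}a_nf(n).
\]
The case \(k=2\) is the Rademacher model of Wintner \cite{wintner}.
Replacing the roots of unity by the whole circle, and \(\Nk\) by all
positive integers, gives the Steinhaus model. A weight \(W(n)\ge1\) is a
\emph{Weyl multiplier} if \(\sum|a_n|^2W(n)<\infty\) implies that \(S_a(x)\)
converges almost surely as \(x\to\infty\). It is a \emph{dyadic Weyl
multiplier} if the same condition implies almost sure convergence of
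\(S_a(2^j)\).

Hedenmalm and Saksman \cite{hedenmalm-saksman} extended Carleson's theorem
\cite{carleson} to the Steinhaus model, where \(W=1\) is a Weyl multiplier.
That model is invariant under the flow \(f(n)\mapsto f(n)n^{it}\).
There is no such flow for finite \(k\), and to our knowledge it was not
known whether square-summability suffices in the Rademacher model.
Theorem~\ref{thm:everywhere} shows that it does not, for any \(k\), and that
divergence can occur at every point of \(\Omega\).
Theorem~\ref{thm:weyl} determines the dyadic Weyl multiplier. For the full
sums it places the threshold between two powers of \(\log n\), and we do
not determine the exponent. Theorem~\ref{thm:ramanujan} gives a negative
answer to the corresponding question for Ramanujan sums.

The proofs for \(S_a\) separate a finite problem from the arithmetic.
Using pairs of primes with prescribed ratios, we realize the characters
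of a finite vector space as functions \(f(n)\), up to a common factor, so
that \(\log n\) records a weighted Hamming weight. We then construct two
such orderings with large partial sums. One comes from a binary tree.
The other uses random weights with a harmonic distribution, and it gives
the sharp logarithm.

For the sums \(\sum_{n\le x}f(n)\) see
\cite{wintner,lau-tenenbaum-wu,harper}, and for Ramanujan expansions see
\cite{ramanujan,schwarz-spilker}. The Menshov--Rademacher theorem
\cite{kashin-saakyan} makes \(\log^2n\) a Weyl multiplier for every
orthonormal system. Every complete system has a divergent rearrangement,
by results of Olevskii and Ul'yanov \cite{olevskii}; here the order is
prescribed. Our tree ordering is the one used for the Haar system in that
theory, and later in \cite{karagulyan-hilbert}. The harmonic weights play
the part of the Hilbert matrix in Menshov's example \cite{kashin-saakyan}.
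Karagulyan \cite{karagulyan-weyl} proved a sharp logarithmic lower bound
in \(L^2\) for the rearranged trigonometric system. We need a bound on a set
of fixed probability, and for the last step toward it we use the random
translations of Stein \cite{stein}. The upper bounds follow the
fourth-moment method of Erd\H os \cite{erdos}, with hypercontractivity
\cite{bonami,odonnell} supplying the moment. For the recent failure of
Carleson's theorem on closed manifolds see \cite{lusin-manifolds}.

The letter \(p\) always denotes a prime, and \(\omega(n)\) is the number of
distinct prime factors of \(n\). Constants may depend on \(k\).
Logarithmic weights are read as \(1\) for \(n<16\).

\section{Heights and primes in short intervals}\label{sec:heights}

Let \(r\) be the least prime factor of \(k\). Give \(V=\Fr^b\) its uniform
probability measure \(\mu\), and put \(\chi_\xi(z)=e^{2\pi i\,\xi\cdot z/r}\)
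for \(\xi,z\in V\). A \emph{height with \(D\) terms} is an integer-valued
function on \(V\) of the form
\begin{equation}\label{eq:height}
 E(\xi)=\sum_{i=1}^D\gamma_i\one_{\{v_i\cdot\xi\ne0\}},
\end{equation}
where the coefficients \(\gamma_i\) are real and \(v_1,\ldots,v_D\) span \(V\).
For \(F=\sum_\xi\widehat F(\xi)\chi_\xi\) and \(h\in\Z\) write
\[
 F_{<h}=\sum_{E(\xi)<h}\widehat F(\xi)\chi_\xi,\qquad
 F^*=\max_{h\in\Z}|F_{<h}|.
\]
A nonzero vector in \(\Fr^s\) is orthogonal to exactly \(r^{s-1}\) vectors.
Thus
\begin{equation}\label{eq:simplex}
 \one_{\{y\ne0\}}=\frac1{r^s-r^{s-1}}\sum_{v\in\Fr^s}\one_{\{v\cdot y\ne0\}}
 \qquad(y\in\Fr^s).
\end{equation}
This is the constant-weight property of the simplex code. It allows a
height to test whether \(\xi\) vanishes on a given set of coordinates.

\begin{proposition}\label{prop:embedding}
There is an absolute constant \(Y_0\ge256\) with the following property.
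Let \(E\) be a height with \(D\) terms and \(|\gamma_i|\le\Gamma\). Let
\(0<\eta\le2\) and \(Y\ge Y_0(kD/\eta)^4\). There are a set of \(4D\) primes,
all at least \(Y\), distinct integers \(n_\xi\in\Nk\) composed of these
primes, and a uniformly distributed map \(Z:\Omega\to V\), such that for all
\(\xi\in V\) and \(f\in\Omega\),
\begin{gather}
 \log Y\le\log n_\xi\ll D(\log Y+\eta\Gamma),\label{eq:size}\\
 |\log(n_\xi/n_0)-\eta E(\xi)|\le\eta/4,\label{eq:order}\\
 f(n_\xi)=f(n_0)\chi_\xi(Z(f)).\label{eq:character}
\end{gather}
\end{proposition}

\begin{proof}
Put \(\delta=\eta/(4kD)\). Ingham \cite{ingham} proved that the number of
primes in \((y,y+y^\theta]\) is asymptotic to \(y^\theta/\log y\) for fixed
\(5/8<\theta<1\). Take \(Y_0\) so large that \((y,y+y^{3/4}]\) contains at
least \(y^{1/2}\) primes whenever \(y\ge Y_0\). For \(y\ge Y\) we have
\(y\ge\delta^{-4}\), and hence \(y^{3/4}\le\delta y\) and \(y^{1/2}\ge4D\).
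So \([y,ye^\delta]\) contains at least \(4D\) primes.

Define \(\alpha_i,\alpha_i'\) by \(\min(\alpha_i,\alpha_i')=\log Y\) and
\(\alpha_i'-\alpha_i=\eta\gamma_i/k\). Choose \(4D\) distinct primes with
\[
 \log p_i,\ \log q_i\in[\alpha_i,\alpha_i+\delta],\qquad
 \log p_i',\ \log q_i'\in[\alpha_i',\alpha_i'+\delta].
\]
For \(\xi\in V\), let \(s_i,t_i\in\{0,\ldots,r-1\}\) represent
\(v_i\cdot\xi\) and \(-v_i\cdot\xi\), and set
\[
 n_\xi=\prod_{i=1}^D
 \bigl(p_i^{\,r-1-s_i}(p_i')^{s_i}\,q_i^{\,r-1-t_i}(q_i')^{t_i}\bigr)^{k/r}.
\]
Every exponent is less than \(k\). The integers are distinct because the
\(v_i\) span \(V\), and they satisfy \eqref{eq:size}.
Both \(\log(p_i'/p_i)\) and \(\log(q_i'/q_i)\) are within \(\delta\) of
\(\eta\gamma_i/k\), and \(s_i+t_i=r\one_{\{v_i\cdot\xi\ne0\}}\).
Therefore \(\log(n_\xi/n_0)\) is within \(kD\delta=\eta/4\) of \(\eta E(\xi)\).

Finally define \(z_i\in\Fr\) by
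\[
 e^{2\pi iz_i/r}=\left(\frac{f(p_i')f(q_i)}{f(p_i)f(q_i')}\right)^{k/r}.
\]
The \(z_i\) are independent and uniform, so \(Z=\sum_iz_iv_i\) is uniform
on \(V\). Since \(t_i\equiv-s_i\pmod r\), we obtain \eqref{eq:character}.
\end{proof}

The \emph{lift} of a function \(F\) on \(V\) is the sequence with
\(a_{n_\xi}=\widehat F(\xi)\) and all other terms zero. It has
\(\|a\|_2=\|F\|_2\) and \(|\sum_na_nf(n)|=|F(Z)|\).
By \eqref{eq:order} and \eqref{eq:character},
\begin{equation}\label{eq:lift}
 S_a(x)=f(n_0)F_{<h}(Z)\qquad
 \text{if}\quad h-\tfrac34<\eta^{-1}\log(x/n_0)<h-\tfrac14 .
\end{equation}
When \(\eta=2\), each of these ranges contains an integer power of two.
Since \(S_a(x)=0\) for \(x<1\),
\begin{equation}\label{eq:lift-max}
 \sup_x|S_a(x)|\ge F^*(Z),\qquad\text{and}\qquad
 \sup_{j\ge0}|S_a(2^j)|\ge F^*(Z)\quad\text{if }\eta=2.
\end{equation}

Call nonzero lifts \(a^{(1)},a^{(2)},\ldots\) \emph{separated} if the
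parameter \(Y\) of each exceeds twice the largest integer in the supports
of its predecessors. Their supports involve disjoint sets of primes, so
their partial sums are independent. There is also a cutoff \(2^j\)
between any two consecutive supports. Put
\(a=\sum_\nu c_\nu a^{(\nu)}\) with \(c_\nu>0\). Each partial sum of
\(c_\nu a^{(\nu)}\) is a difference of two partial sums of \(a\), which gives
\begin{equation}\label{eq:separated}
 \sup_x|S_a(x)|\ge\tfrac12\sup_\nu c_\nu\sup_x|S_{a^{(\nu)}}(x)|.
\end{equation}
The same holds with \(x\) restricted to powers of two on both sides.

\begin{remark}
If \(r=2\), every \(E:V\to\Z\) with \(E(0)=0\) is a height, since
\(E(\xi)=-2\sum_v\widehat E(v)\one_{\{v\cdot\xi\ne0\}}\).
Thus every finite rearrangement of the Walsh system occurs, up to a
common sign, among the Rademacher values \(f(n)\) in their natural order.
\end{remark}

\section{Divergence at every point}\label{sec:everywhere}

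\begin{theorem}\label{thm:everywhere}
Let \(\psi(n)\to\infty\). There are real sequences \(a\) and \(b\), supported
on the integers \(n\in\Nk\) with \(\omega(n)\le\psi(n)\), with the following
properties.
\begin{enumerate}
\item We have \(\sum a_n^2<\infty\), and \(\sup_j|S_a(2^j)|=\infty\) for
every \(f\in\Omega\).
\item The \(b_n\) are the Fourier coefficients of a continuous function on
\(\Omega\), and \(\sup_j|S_b(2^j)|=\infty\) almost surely.
\end{enumerate}
\end{theorem}

The hypothesis \(\psi(n)\to\infty\) cannot be replaced by a constant bound,
by Corollary~\ref{cor:few-primes}.

\begin{lemma}\label{lem:tree}
For each integer \(K\ge1\) there are a space \(V\), a height, and real even
functions \(F,G\) on \(V\) such that
\[
 \|F\|_2\le K^{1/2},\quad \min_VF^*\ge\frac K{3r},\qquad
 \|G\|_\infty\le2K^{3/4},\quad
 \mu\Bigl(G^*<\frac K{3r}\Bigr)\le K^{-1/2}.
\]
\end{lemma}

\begin{proof}
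Let \(\mathcal T\) be the set of binary words of length less than \(K\), and
put \(V=\Fr^{\mathcal T}\). A point \(z\in V\) determines a path as follows.
Start from the empty word \(I_0\), put
\(\varepsilon_j=\one_{\{z_{I_j}=0\}}\), and form \(I_{j+1}\) by appending
\(\varepsilon_j\) to \(I_j\). Each step reads a new coordinate, so
\(\varepsilon_0,\ldots,\varepsilon_{K-1}\) are independent with mean \(1/r\).
Put \(X_j=\sum_{i<j}(\varepsilon_i-1/r)\). For \(0<A\le\infty\), let \(\tau\)
be the first \(j\) with \(|X_j|\ge A\) or \(j=K\). Then
\[
 X_\tau=\sum_{I\in\mathcal T}H_I,\qquad
 H_I=\one_{\{I=I_j\text{ for some }j<\tau\}}\bigl(\one_{\{z_I=0\}}-1/r\bigr).
\]
The first factor of \(H_I\) depends only on the coordinates at proper
prefixes of \(I\), and the second has mean zero. Thus
\(\widehat H_I(\xi)\ne0\) implies that \(\xi_I\ne0\) and that \(\xi\) is
supported on the prefixes of \(I\).

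Number the words by distinct integers \(\kappa(I)\), so that all words
beginning with \(I0\) precede \(I\) and all words beginning with \(I1\) follow
it. Let \(J^-\) be the parent of \(J\), with \(\kappa(J^-)=0\) for the empty
word. By \eqref{eq:simplex},
\[
 E(\xi)=\sum_{J\in\mathcal T}\bigl(\kappa(J)-\kappa(J^-)\bigr)
 \one_{\{\xi_{J'}\ne0\text{ for some }J'\text{ with prefix }J\}}
\]
is a height. The vectors coming from the empty word already span \(V\).
If \(\widehat H_I(\xi)\ne0\), the indicator equals one exactly for the
prefixes \(J\) of \(I\), and the sum telescopes to \(E(\xi)=\kappa(I)\).

For \(i<j\), the word \(I_i\) precedes \(I_j\) exactly when \(\varepsilon_i=1\).
So on any path, the words with \(\varepsilon_j=1\) precede all those with
\(\varepsilon_j=0\). Put \(U=\sum_{j<\tau}\varepsilon_j\). At the point \(z\),
one partial sum of \(X_\tau\) equals \((1-1/r)U\), while the complete sum is
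\(U-\tau/r\). Hence \(\tau/r\le3(X_\tau)^*\) everywhere.

Take \(F=X_\tau\) with \(A=\infty\), and \(G=X_\tau\) with \(A=K^{3/4}\).
Both are even. In the first case \(\tau=K\) and \(\|F\|_2^2\le K\). In the
second \(|G|\le A+1\), and Kolmogorov's inequality gives
\(\mu(\tau<K)\le K/A^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:everywhere}]
For \(\nu\ge1\) apply Lemma~\ref{lem:tree} with \(K=2^{8\nu}\). Let
\(a^{(\nu)}\) and \(b^{(\nu)}\) be lifts of \(F\) and \(G\) with \(\eta=2\).
They are real because \(F\) and \(G\) are real and even. Choose the
parameters \(Y\) successively, so large that both families are separated
and \(\psi(n)\ge4D\) for \(n\ge Y\). Put
\[
 a=\sum_\nu2^{-7\nu}a^{(\nu)},\qquad b=\sum_\nu2^{-7\nu}b^{(\nu)}.
\]
The \(\nu\)-th term of \(a\) has norm at most \(2^{-3\nu}\). By
\eqref{eq:lift-max} and \eqref{eq:separated},
\(\sup_j|S_a(2^j)|\ge2^\nu/(6r)\) for every \(f\) and every \(\nu\).
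This proves (1).

The complete sum of the \(\nu\)-th term of \(b\) is a continuous function
bounded by \(2^{1-\nu}\). These functions have a continuous sum with
Fourier coefficients \(b_n\). The bound \(\sup_j|S_b(2^j)|\ge2^\nu/(6r)\)
fails with probability at most \(2^{-4\nu}\), which proves (2).
\end{proof}

\section{Weyl multipliers}\label{sec:weyl}

For orthogonal functions \(\Delta_j\), the Menshov--Rademacher inequality
\cite{kashin-saakyan} states that
\begin{equation}\label{eq:menshov}
 \Bigl\|\max_{J\le M}\Bigl|\sum_{j\le J}\Delta_j\Bigr|\Bigr\|_2
 \ll\log(M+1)\Bigl(\sum_{j\le M}\|\Delta_j\|_2^2\Bigr)^{1/2}.
\end{equation}
Their theorem states that \(\sum\Delta_j\) converges almost everywhere if
\(\sum\|\Delta_j\|_2^2\log^2(j+1)\) is finite.

\begin{theorem}\label{thm:finite}
There is \(c>0\) such that, for all large \(M\) and \(N\), each of the
following holds with probability at least \(1/5\) for a suitable \(a\) with
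\(\|a\|_2\le1\).
\begin{enumerate}
\item \(\max_{j\le M}|S_a(x_j)|\ge c\log M\), for suitable deterministic
cutoffs \(x_1,\ldots,x_M\).
\item \(\max_{2^j\le N}|S_a(2^j)|\ge c\log\log N\).
\item \(\max_{x\le N}|S_a(x)|\ge c(\log N)^{1/5}\).
\end{enumerate}
For every \(a\) with \(\|a\|_2\le1\), the three maxima have \(L^2\) norms
\(O(\log M)\), \(O(\log\log N)\) and \(O(\log N/\log\log N)\), respectively.
\end{theorem}

\begin{theorem}\label{thm:weyl}
The weight \((\log\log n)^2\) is a dyadic Weyl multiplier, and no weight
\(o((\log\log n)^2)\) is one. The weight \((\log n/\log\log n)^2\) is a Weyl
multiplier, and no weight \(o((\log n)^{2/5})\) is one. In both negative
statements the partial sums can be made unbounded almost surely.
\end{theorem}

\subsection{A height with harmonic weights}

Fix an integer \(L\ge1\) and put \(H=\sum_{u\le L}1/u\). Let
\(w_1,w_2,\ldots\) be independent, each taking the values \(u\) and \(-u\)
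with probability \(1/(2uH)\) for \(1\le u\le L\). Put \(\sigma_j=\sgn w_j\) and
\[
 \beta_\ell=\Ee\bigl(\sigma_1\cdots\sigma_\ell
          \one_{\{w_1+\cdots+w_\ell>0\}}\bigr).
\]

\begin{lemma}\label{lem:harmonic}
We have \(\beta_1=1/2\), and \(|\beta_{2s+1}|\le\frac12(2/H)^{2s}\) for
\(s\ge0\).
\end{lemma}

\begin{proof}
The first assertion is immediate. For odd \(\ell\), reversing all the signs
shows that
\(2\beta_\ell=\Ee(\sigma_1\cdots\sigma_\ell\sgn(w_1+\cdots+w_\ell))\).
For integers \(y\),
\[
 \sgn y=\frac1\pi\int_0^\pi\sin(yt)\cot(t/2)\,dt .
\]
Also \(\Ee(\sigma_1e^{iw_1t})=i\varphi(t)\), where
\(\varphi(t)=H^{-1}\sum_{u\le L}\sin(ut)/u\). Independence gives
\[
 \beta_{2s+1}=\frac{(-1)^s}{2\pi}\int_0^\pi\varphi(t)^{2s+1}\cot(t/2)\,dt .
\]
The inequalities of Jackson and Gronwall \cite{jackson,gronwall} give
\(0<\sum_{u\le L}\sin(ut)/u<2\) for \(0<t<\pi\). Thus
\(0\le\varphi\le2/H\), and \(|\beta_{2s+1}|\le(2/H)^{2s}\beta_1\).
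\end{proof}

\begin{proposition}\label{prop:sharp}
There is \(c_0>0\) with the following property. For an integer \(K\ge1\)
put \(L=\lceil e^{4K}\rceil\). There are a height with at most \(4rK^4\)
terms, with \(|\gamma_i|\le L\) and \(|E|\le2K^2L\), and a function \(G\) with
\[
 \|G\|_2\le1,\qquad \mu(G^*\ge c_0K)\ge1/5 .
\]
\end{proposition}

\begin{proof}
Put \(m=K^2\), and let \(Q=r^b\) be the least power of \(r\) with \(Q\ge2m\).
Put \(\lambda=\sqrt{Q-1}\), so that
\begin{equation}\label{eq:lambda}
 K/\sqrt{2r}\le m/\lambda\le K .
\end{equation}
Take \(V=(\Fr^b)^{2m}\) and
\(E(\xi)=\sum_{j\le2m}w_j\one_{\{\xi_j\ne0\}}\), with \(w_j\) as above.
For each outcome of the \(w_j\), \eqref{eq:simplex} shows that \(E\) is a
height with \(2mQ\le4rK^4\) terms and the stated bounds.

For \(U\subset\{1,\ldots,2m\}\) write \(w(U)=\sum_{j\in U}w_j\),
\(\sigma_U=\prod_{j\in U}\sigma_j\) and
\[
 e_U(z)=\prod_{j\in U}\frac{Q\one_{\{z_j=0\}}-1}{\lambda}.
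\]
Each factor has mean zero and variance one. It equals \(\lambda\) if
\(z_j=0\) and \(-1/\lambda\) otherwise. The \(e_U\) are orthonormal, and
\(\widehat e_U(\xi)\ne0\) implies \(\{j:\xi_j\ne0\}=U\), so that
\(E(\xi)=w(U)\). Define
\[
 F=\binom{2m}{m-1}^{-1/2}\sum_{|U|=m-1}\sigma_Ue_U,\qquad \|F\|_2=1 .
\]

Let \(B\) be the set of \(z\) for which \(T=\{j:z_j=0\}\) has exactly \(m\)
elements. Fix \(z\in B\). If \(|U|=m-1\) and \(|U\setminus T|=s\), then
\(|T\setminus U|=s+1\) and \(e_U(z)=(-1)^s\lambda^{m-1-2s}\).
There are \(\binom m{s+1}\binom ms\le m^{2s+1}\) such sets. Reversing the
signs of the \(w_j\) with \(j\in U\setminus T\) gives
\[
 \Ee\bigl(\sigma_T\sigma_U\one_{\{w(U)<w(T)\}}\bigr)=(-1)^s\beta_{2s+1}.
\]
Since \(H\ge\log L\ge4K\), we have \(2m/(\lambda H)\le1/2\).
Lemma~\ref{lem:harmonic} therefore yields
\begin{align*}
 \binom{2m}{m-1}^{1/2}\Ee\bigl(\sigma_TF_{<w(T)}(z)\bigr)
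 &=\sum_{s\ge0}\binom m{s+1}\binom ms\lambda^{m-1-2s}\beta_{2s+1}\\
 &\ge\frac{m\lambda^{m-1}}2\Bigl(1-\sum_{s\ge1}4^{-s}\Bigr)
 =\frac{m\lambda^{m-1}}3 .
\end{align*}
Moreover \(\mu(B)=\binom{2m}mQ^{-m}(1-1/Q)^m\), so
\[
 \mu(B)\lambda^{2m}=\binom{2m}m(1-1/Q)^{2m}\ge\frac14\binom{2m}{m-1}.
\]
Integrate over \(B\) and use \eqref{eq:lambda}. For some outcome of the
\(w_j\), which we now fix,
\begin{equation}\label{eq:restricted}
 \int_BF^*\,d\mu\ge4A\,\mu(B)^{1/2},\qquad A=\frac K{24\sqrt{2r}}.
\end{equation}

If \(\mu(F^*>y)\le A^2/y^2\) for every \(y>0\), then the integral in
\eqref{eq:restricted} is at most
\(\int_0^\infty\min(\mu(B),A^2/y^2)\,dy=2A\mu(B)^{1/2}\).
Hence there is \(y>0\) for which \(\rho=\mu(F^*>y)\) satisfies
\(y\sqrt\rho>A\). Put \(R=\lceil1/\rho\rceil\) and
\[
 \widetilde F(z)=\sum_{i\le R}\delta_iF(z+z^{(i)}),
\]
with independent uniform points \(z^{(i)}\in V\) and signs \(\delta_i\).
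Translation commutes with each operator \(F\mapsto F_{<h}\).
For fixed \(z\), with probability at least \(1-e^{-1}\) there are \(i\) and
\(h\) with \(|F_{<h}(z+z^{(i)})|>y\). Given the points and the other signs,
at least one value of \(\delta_i\) then makes \(|\widetilde F_{<h}(z)|>y\).
Since \(\Ee\|\widetilde F\|_2^2=R\),
\[
 \Ee\Bigl(\mu(\widetilde F^*>y)-\frac{\|\widetilde F\|_2^2}{10R}\Bigr)
 \ge\frac{1-e^{-1}}2-\frac1{10}>\frac15 .
\]
For some outcome we thus have \(\mu(\widetilde F^*>y)\ge1/5\) and
\(\|\widetilde F\|_2^2\le8R\le16/\rho\).
Take \(G=\sqrt\rho\,\widetilde F/4\) and \(c_0=1/(96\sqrt{2r})\).
\end{proof}

\subsection{Integers with few prime factors}

\begin{proposition}\label{prop:degree}
If \(d\ge1\) and \(a\) is supported on the \(n\in\Nk\) with \(\omega(n)\le d\),
then \(\|\sup_x|S_a(x)|\|_2\ll d\,\|a\|_2\).
\end{proposition}

\begin{proof}
By monotone convergence we may assume that \(a\) has finite support and
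\(\|a\|_2=1\). We use the hypercontractive inequality on a product of
uniform \(k\)-point spaces \cite[Theorem~10.21]{odonnell}. It implies that
if \(P\) is a sum of functions depending on at most \(d\) coordinates each,
then \(\|P\|_4\le(3k)^{d/2}\|P\|_2\).

Divide \([0,1]\) into consecutive intervals \(J_n\) of lengths \(|a_n|^2\),
for \(n\) in the support and in increasing order. For an interval
\(I\subset[0,1]\) put
\[
 P_I=\sum_n\frac{|J_n\cap I|}{|J_n|}\,a_nf(n),\qquad
 \text{so that}\qquad \|P_I\|_2^2\le|I|.
\]
Each \(S_a(x)\) equals some \(P_{[0,t]}\). The function \(P_I\) is additive
in \(I\) and continuous in its endpoints. The binary expansion of \(t\)
therefore gives \(\sup_x|S_a(x)|\le\sum_{j\ge0}M_j\), where \(M_j\) is the
maximum of \(|P_I|\) over the dyadic intervals of length \(2^{-j}\).
Bounding \(M_j^2\) and \(M_j^4\) by the corresponding sums gives
\[
 \|M_j\|_2\le\min\{1,\ (3k)^{d/2}2^{-j/4}\}.
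\]
The sum of these bounds is \(O(d)\).
\end{proof}

\begin{corollary}\label{cor:few-primes}
Let \(\psi\ge1\) be nondecreasing, and let \(a\) be supported on the
\(n\in\Nk\) with \(\omega(n)\le\psi(n)\). If \(\sum|a_n|^2\psi(n)^2<\infty\),
then \(S_a(x)\) converges almost surely.
\end{corollary}

\begin{proof}
Let \(a^{[i]}\) be the restriction of \(a\) to the interval of integers on
which \(2^i\le\psi<2^{i+1}\). A partial sum consists of complete blocks and
at most one incomplete block. By Proposition~\ref{prop:degree} and the
Cauchy--Schwarz inequality,
\[
 \bigl\|\sup_x|S_a(x)|\bigr\|_2
 \ll\sum_i\|a^{[i]}\|_2+\Bigl(\sum_i4^i\|a^{[i]}\|_2^2\Bigr)^{1/2}
 \ll\Bigl(\sum_n|a_n|^2\psi(n)^2\Bigr)^{1/2}.
\]
Applied to the tails of \(a\), this shows that the partial sums are almost
surely Cauchy.
\end{proof}

\subsection{The choice of parameters}

\begin{proof}[Proof of Theorems~\ref{thm:finite} and~\ref{thm:weyl}]
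The first two upper bounds in Theorem~\ref{thm:finite} follow from
\eqref{eq:menshov}. The Menshov--Rademacher theorem for the blocks
\(S_a(2^j)-S_a(2^{j-1})\) shows that \((\log\log n)^2\) is a dyadic Weyl
multiplier. Since \(\omega(n)\ll\log n/\log\log n\), the other two positive
statements follow from Proposition~\ref{prop:degree} and
Corollary~\ref{cor:few-primes}.

For the lower bounds, take \(G\) from Proposition~\ref{prop:sharp} and put
\(Y=e^{CK}\). For a sufficiently large constant \(C\ge1\),
Proposition~\ref{prop:embedding} applies with \(\eta=2\) and with
\(\eta=1/L\). Let \(a^K\) and \(b^K\) be the respective lifts of \(G\).
By \eqref{eq:size},
\begin{equation}\label{eq:supports}
 \log\log n\ll K\quad\text{if }a^K_n\ne0,\qquad
 \log n\ll K^5\quad\text{if }b^K_n\ne0 .
\end{equation}
By \eqref{eq:lift-max}, each of the events
\begin{equation}\label{eq:events}
 \sup_j|S_{a^K}(2^j)|\ge c_0K,\qquad \sup_x|S_{b^K}(x)|\ge c_0K
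\end{equation}
has probability at least \(1/5\). Take \(K\) to be the integer part of a
small multiple of \(\log\log N\) or of \((\log N)^{1/5}\). The relevant
support then lies below \(N/2\), which proves (2) and (3).
By \eqref{eq:lift}, the maximum \(G^*(Z)\) is attained on a fixed set of at
most \(4K^2L+2=e^{O(K)}\) cutoffs. This proves (1).

Now suppose that \(W(n)=o((\log\log n)^2)\). The support of \(a^K\) lies
above \(e^K\), so by \eqref{eq:supports} the maximum of \(W\) on it is
\(o(K^2)\). Choose \(K_1<K_2<\cdots\) so that the lifts \(a^{K_\nu}\) are
separated and \(W\le8^{-\nu}K_\nu^2\) on the support of \(a^{K_\nu}\).
Then
\[
 a=\sum_\nu2^\nu K_\nu^{-1}a^{K_\nu}
 \qquad\text{satisfies}\qquad \sum_n|a_n|^2W(n)\le\sum_\nu2^{-\nu}.
\]
The first events in \eqref{eq:events}, for \(K=K_\nu\), are independent.
Almost surely infinitely many occur, and \eqref{eq:separated} gives
\(\sup_j|S_a(2^j)|=\infty\). For \(W(n)=o((\log n)^{2/5})\), use \(b^K\) and
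the second events in the same way.
\end{proof}

\section{Expansions on the profinite integers}\label{sec:profinite}

In this section \(\mu\) is the Haar probability measure on
\(\widehat\Z=\prod_p\Z_p\). Residues modulo distinct primes are independent
and uniform. The characters of \(\widehat\Z\) are \(e^{2\pi ihx/q}\), where
\(h/q\) is a reduced fraction modulo one, and we order them by the
denominator \(q\).

\subsection{Real characters}

\begin{corollary}\label{cor:jacobi}
There is a continuous function on \(\widehat\Z\) whose Fourier series has
unbounded partial sums almost everywhere. For large \(N\) there is also a
sequence on the odd squarefree integers, with \(\|a\|_2\le1\), such that
\[
 \lim_{X\to\infty}\frac1X\sum_{x\le X}\max_{y\le N}
 \Bigl|\sum_{n\le y}a_n\Bigl(\frac xn\Bigr)\Bigr|^2\gg(\log N)^{2/5}.
\]
\end{corollary}

\begin{proof}
Take \(k=2\). A lift involves \(4D\) odd primes, and \(x\) is divisible by one
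of them with probability at most \(4D/Y\). Conditionally on the contrary
event, their Legendre symbols are independent uniform signs.

In the construction of \(b\) in Theorem~\ref{thm:everywhere}, also require
\(4D/Y\le2^{-\nu}\) at stage \(\nu\). The sum \(\sum_nb^{(\nu)}_n(\frac xn)\)
is affine in each Legendre symbol, so allowing the value zero does not
increase its maximum modulus. Thus the blocks of \(\sum_nb_n(\frac xn)\)
have a continuous sum. For odd squarefree \(n\), the Jacobi symbol is a
primitive character modulo \(n\), so its additive Fourier expansion
involves only the denominator \(n\). The partial sums of the Fourier
series are therefore \(\sum_{n\le y}b_n(\frac xn)\). Their supremum is at
least \(2^\nu/12\) outside a set of measure \(2^{-\nu}+2^{-4\nu}\).

For the second assertion use the lift \(b^K\) from
Theorem~\ref{thm:finite}(3), for which \(4D/Y\le1/2\). The maximum is
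periodic in \(x\), and it is at least \(c(\log N)^{1/5}\) on a set of
density at least \(1/10\).
\end{proof}

By contrast, Montgomery \cite{montgomery} showed that a maximum over the
cutoff costs only a constant factor in the classical large sieve.

\subsection{Ramanujan sums}

The Ramanujan sums \(c_q(x)=\sum_{(h,q)=1}e^{2\pi ihx/q}\), with \(h\) taken
modulo \(q\), are orthogonal on \(\widehat\Z\) and satisfy
\(\|c_q\|_2^2=\phi(q)\). They are multiplicative in \(q\), and
\(c_p(x)=p\one_{\{p\mid x\}}-1\). Their closed span does not contain the
Legendre symbols, so a different construction is needed.

\begin{theorem}\label{thm:ramanujan}
There are real numbers \(A_q\) with \(\sum_q\phi(q)A_q^2<\infty\) such that
\[
 \sup_X\Bigl|\sum_{q\le X}A_qc_q(x)\Bigr|=\infty
 \qquad\text{for almost every }x\in\widehat\Z .
\]
\end{theorem}

\begin{lemma}\label{lem:ramanujan}
There is \(c>0\) such that for every large integer \(K\) there is
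\(0<\beta\le1\) with the following property. For all large \(Y\), some finite
real sum \(G=\sum_{d>1}A_dc_d\), over integers \(d\) with no prime factor
below \(Y\), satisfies
\[
 \|G\|_2^2\le20K^{-1/2}\beta,\qquad
 \mu\Bigl(\sup_X\Bigl|\sum_{d\le X}A_dc_d\Bigr|\ge cK^{1/4}\Bigr)\ge\beta .
\]
\end{lemma}

\begin{proof}
Put \(n=K^2\) and \(\theta=1/K\). The terms \(o(1)\) below refer to
\(Y\to\infty\) with \(K\) fixed, and the other implied constants are absolute.
We choose finite sets of primes \(P_1,\ldots,P_n\) successively.
Put \(L_j=\prod_{i<j}\max P_i\). By Mertens' theorem there is
\(Y_j\ge YL_j\) such that
\begin{equation}\label{eq:near-primes}
 \sum_{u/L_j\le p\le uL_j}\frac1p\le\frac1Y\qquad(u\ge Y_j).
\end{equation}
Let \(P_j\) consist of primes at least \(Y_j\), with
\(\theta^2-1/Y\le\sum_{p\in P_j}1/p\le\theta^2\).

Put \(b(1)=1\) and \(b(p)=Kc_p(x)/p=K(\one_{\{p\mid x\}}-1/p)\), and extend
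\(b\) multiplicatively to squarefree integers. Define
\[
 F=\prod_{j\le n}\Bigl(1+\sum_{p\in P_j}b(p)\Bigr)=\sum_db(d),\qquad
 b(d)=\frac{K^{\omega(d)}}d\,c_d(x),
\]
where \(d=d_1\cdots d_n\) with \(d_j\in\{1\}\cup P_j\). The \(b(p)\) are
independent with mean zero and variance at most \(K^2/p\). Hence
\(\|F\|_2^2\le2^n\).

By Kolmogorov's inequality, at least \(\frac342^n\) of the sign patterns
\(\varepsilon\in\{\pm1\}^n\) have all partial sums in \([-2K,2K]\).
For these patterns the number of plus signs is within \(K\) of \(n/2\).
So at least \(2^n/(4K)\) of them have the same number \(m\ge n/4\) of plus
signs. Fix such a family, independently of \(Y\). Let \(B\) be the set of \(x\)
for which some pattern in the family has the following property: exactly
one prime of \(P_j\) divides \(x\) when \(\varepsilon_j=1\), and none does
when \(\varepsilon_j=-1\). A given pattern has probability
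\[
 \prod_{j\le n}\prod_{p\in P_j}\Bigl(1-\frac1p\Bigr)
 \prod_{j:\,\varepsilon_j=1}\sum_{p\in P_j}\frac1{p-1}
 \ge(1-\theta^2)^n(\theta^2-1/Y)^m\ge\tfrac15K^{-2m}
\]
for large \(Y\). Thus \(\mu(B)\ge\beta\), where \(\beta=2^nK^{-2m-1}/20\).

Fix \(x\in B\). Let \(t_j\) be the prime of \(P_j\) dividing \(x\), or \(1\) if
there is none, and put \(t=t_1\cdots t_n\). Then \(b(t)\ge K^m/2\) for large
\(Y\). With \(u\) running over \(\{1\}\cup P_j\), put
\[
 g_j=\sum_u\frac{b(u)}{b(t_j)},\qquad
 \ell_j=\sum_{u<t_j}\frac{b(u)}{b(t_j)} .
\]
If \(t_j=1\), then \(g_j=1-\theta+o(1)\) and \(\ell_j=0\). If \(t_j\) is prime,
the term \(u=1\) is \(\theta+o(1)\), and a prime \(u\ne t_j\) contributes
\(-(1+o(1))/u\). In that case
\[
 g_j=1+\theta-\theta^2+o(1),\qquad \ell_j\ge\theta-\theta^2+o(1).
\]
In both cases \(\sum_u|b(u)/b(t_j)|\le2\). These estimates are uniform
in \(x\in B\).

For \(d\ne t\), let \(j\) be the largest index with \(d_j\ne t_j\).
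The remaining factors of \(d/t\) have product in \([1/L_j,L_j]\). So \(d<t\) is
equivalent to \(d_j<t_j\), unless \(d_j/t_j\in[1/L_j,L_j]\). In the
exceptional case \(d_j\) and \(t_j\) are both prime, since \(Y_j>L_j\).
By \eqref{eq:near-primes}, the exceptional terms \(|b(d)/b(t)|\) have total
\(O(n2^n/Y)\). Therefore
\[
 \frac1{b(t)}\sum_{d<t}b(d)=\sum_{j\le n}\ell_j\prod_{i<j}g_i+o(1).
\]
For large \(Y\) we have \(\log g_i=\varepsilon_i\theta+O(\theta^2)\).
The bound on the partial sums of \(\varepsilon\), with \(n\theta^2=1\), gives
\(\prod_{i<j}g_i\gg1\) for every \(j\). The right side is thus
\(\gg m\theta\gg K\). Removing the term \(d=1\) leaves
\(\sum_{1<d<t}b(d)\gg K^{m+1}\) on \(B\).
Take \(G=K^{-m-3/4}(F-1)\). Its squared norm is at most
\(2^nK^{-2m-3/2}=20K^{-1/2}\beta\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramanujan}]
For each large \(K=4^\nu\), take \(\lceil1/\beta\rceil\) functions from
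Lemma~\ref{lem:ramanujan}. Choose them successively, each with \(Y\) larger
than every \(d\) already used, and let \(\sum A_qc_q\) be their sum.
The functions belonging to \(K\) have total squared norm at most
\(40K^{-1/2}\), so \(\sum\phi(q)A_q^2<\infty\).

The events in the lemma depend on disjoint sets of primes and are
independent. For each \(K\) their probabilities add up to at least one.
Almost every \(x\) therefore lies in infinitely many of them, and so in
events with arbitrarily large \(K\). On such an event, two partial sums of
the whole series differ by at least \(cK^{1/4}\).
\end{proof}

\section{Open problems}\label{sec:open}

Our lower bound for the full sums uses \(O(K^4)\) primes of size
\(e^{O(K)}\) to produce a maximum of size \(K\). We have no reason to expect
this to be optimal.
\begin{enumerate}
\item Find the order of the best constant in the \(L^2\) bound for
\(\max_{x\le N}|S_a(x)|\). By Theorem~\ref{thm:finite} it lies between
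multiples of \((\log N)^{1/5}\) and \(\log N/\log\log N\).
\item Find the correct power of \(d\) in Proposition~\ref{prop:degree}.
Propositions~\ref{prop:embedding} and~\ref{prop:sharp} show that the
exponent is at least \(1/4\).
\item For which laws of independent \(f(p)\), with mean zero and variance
one, does every square-summable series over the squarefree integers
converge almost surely? Our construction does not cover the real
Gaussian law.
\item Can the function in Theorem~\ref{thm:ramanujan} be continuous, and
what is the exact Weyl multiplier for Ramanujan sums?
\end{enumerate}

\end{document}
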